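\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\widehat H}}
\newcommand{\tR}{{\widetilde R}}

\begin{document}
\title[Linear representations in the defining characteristic]{Linear representations of finite geometries in the defining characteristic}
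\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sin, Sorci and Xiang found the rank of the incidence matrix of the linear representation of a set $\K\subseteq\PG(n-1,q)$ in every characteristic except that of $\Fq$. We treat the remaining characteristic. When $q$ is prime and $\K$ is an arc, we determine the Smith normal form, and hence the rank over every field. The answer depends on the parity of $n$, and it gives the dimensions of the LDPC codes of all Wenger graphs of prime order. For $n=3$ we give a rank formula for every $\K$ when $q$ is prime, and for every $q$ we classify the sets for which the formula of Sin, Sorci and Xiang remains true. We also show that, even for prime $q$, the rank is not determined by the way the hyperplanes intersect $\K$.
\end{abstract}

\maketitle

\section{Introduction}
Incidence matrices of finite geometries are a standard source of parity-check matrices for the low-density parity-check (LDPC) codes of Gallager \cite{Ga}. To know the dimension of such a code one needs the rank of the matrix. This is usually hardest when the code and the geometry have the same characteristic, and that is the case studied here.

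Let $q=p^e$ with $p$ prime, let $V$ be a vector space of dimension $n\ge2$ over $\Fq$, and let $\K$ be a set of $k\geq1$ points of $H=\PG(V)$. The \emph{linear representation} $T^*_{n-1}(\K)$ has the vectors of $V$ as its points. Its lines are the cosets of the one-dimensional subspaces $u\in\K$. Let $N$ be its point-line incidence matrix, and let $h_\K$ be the number of hyperplanes of $H$ that meet $\K$. Sin, Sorci and Xiang \cite[Theorem 1.1]{SSX} proved that
\begin{equation}\label{ssx}
\rank_FN=1+(q-1)h_\K\qquad\text{for every field $F$ of characteristic not $p$.}
\end{equation}
They left open the rank $\rank_pN$ in characteristic $p$, without proposing a value \cite[Remark 1.2]{SSX}. We write
\[
\Delta(\K)=1+(q-1)h_\K-\rank_pN .
\]
This is the number of nonzero invariant factors of $N$ that are divisible by $p$.

We call $\K$ an \emph{arc} if any $n$ or fewer of its points are linearly independent. Our main result removes the condition on $F$ for arcs over prime fields.

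\begin{theorem}\label{main}
Let $q=p$ be prime and let $\K$ be an arc of $k$ points in $\PG(n-1,p)$. If $n$ is odd, all nonzero invariant factors of $N$ equal $1$. If $n$ is even, exactly $\binom{k-1}{n}$ of them equal $p$ and the others equal $1$. Thus, for every field $F$,
\[
\rank_FN=\begin{cases}
1+(p-1)h_\K-\binom{k-1}{n},&\text{if $n$ is even and $p=0$ in $F$,}\\
1+(p-1)h_\K,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

For the geometries $T_2^*(\K)$ we can allow an arbitrary set $\K$. For $u\in\K$ let $u^\perp\subseteq V^*$ be the annihilator of $u$, and put $Z=\bigcup_{u\in\K}u^\perp$. Then \eqref{ssx} says that the rank is $|Z|$. For $m\geq 1$, let $R_m$ be the space of functions on $Z$ given by a form of degree $m$ on $V^*$. Let $\tR_m\supseteq R_m$ be the space of functions on $Z$ given by such a form on each $u^\perp$ separately.

\begin{theorem}\label{plane}
Let $q=p$ be prime and let $\K$ be any nonempty subset of $\PG(2,p)$. Then
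\[
\rank_pN=1+\sum_{d=1}^{p-1}\Bigl(\dim\bigl(R_{d+p-1}+\tR_d\bigr)-\dim\bigl(\tR_d/R_d\bigr)\Bigr).
\]
\end{theorem}

The third theorem holds for all $q$. For $n=3$ it gives the exact range in which \eqref{ssx} is valid.

\begin{theorem}\label{criterion}
Let $q$ be any prime power.
\begin{enumerate}
\item If $\K$ contains three collinear points, then $\Delta(\K)>0$, for every $n$.
\item Let $n=3$. Then $\Delta(\K)=0$ if and only if $\K$ is an arc and one of the following holds: $q$ is prime; $k\le3$; $q=4$ and $\K$ is a hyperoval.
\end{enumerate}
\end{theorem}

\begin{remark}\label{limits}
One would like a formula for all $\K$ that, like \eqref{ssx} and Theorem~\ref{main}, uses only the intersections of $\K$ with hyperplanes. No such formula exists, even for $n=3$ and $q$ prime (Example~\ref{nine}). Thus the restriction to arcs in Theorem~\ref{main} cannot simply be dropped. Neither can the restriction to prime $q$, in any dimension (Remark~\ref{frames}). We do not determine $\rank_pN$ in general for non-prime $q$, or for non-arcs with $n\ge4$.
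\end{remark}

Several special cases were known. For $\K=H$ the $p$-rank is given by Hamada's formula \cite{Ha}. For $n=2$ and $q=p$ the geometry is a Desarguesian net, and the rank in Theorem~\ref{main} is Moorhouse's value $kp-\binom k2$ \cite{Mo}. The closest result for $n=3$ is due to de Caen and Moorhouse \cite{dCM}, who showed that the $p$-rank of the symplectic quadrangle of prime order $p$ equals its rational rank. The dual of that quadrangle contains $T_2^*(\K)$ for a conic $\K$. The $p$-ranks of the other symplectic quadrangles were found in \cite{SS} and \cite{CSX}. Arslan \cite{Ar} used \cite{SS} to obtain $\rank_2N$ when $q$ is even and $\K$ is a conic with one point removed. Computer results for hyperovals appear in \cite{V2}. We know of no earlier formula for arbitrary arcs with $n\ge3$, or for the Wenger graphs in general dimension.

We outline the proof of Theorem~\ref{main}. The integer-valued functions on $V$ that sum to zero on all lines of the geometry form a lattice, on which $V$ acts by translation. When a direction $u$ is added to $\K$, the new torsion in the cokernel of $N$ is controlled by a Tate cohomology group of $u$ with coefficients in this lattice. For $q=p$ the group $u$ is cyclic, so it has only two Tate groups. We show that one of them always vanishes, and that the parity of $n$ decides which. The induction deletes a point of $\K$ and projects from it, as does the proof of the theorem on plane words in \cite{SSX}. The use of group cohomology to study linear relations among functions invariant under subgroups goes back at least to Austin \cite{Au}.

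Theorem~\ref{main} is proved in \S\ref{proof}, and Theorems~\ref{plane} and \ref{criterion} in \S\ref{planes}. In \S\ref{app} we apply them to Wenger graphs, to sets with collinear points and to hyperovals.

\section{Proof of Theorem~\ref{main}}\label{proof}
For the induction we allow $\K$ to be empty, and we allow $n=1$. An arc in dimension one is a family of any number of copies of the only point. If $n\ge2$ and $v$ is a point of the arc $\K$, then the images in $V/v$ of the other points form an arc, which we denote by $\K/v$.

The group $V$ acts by translation on the lattice $\Z^V$ of integer-valued functions. For a point $u$ of $H$, let $\sigma_u\in\Z V$ be the sum of the translations by the elements of $u$. The column span of $N$ is $\sum_{u\in\K}\sigma_u\Z^V$. Define the $\Z V$-modules
\begin{gather*}
M(\K)=\Z^V\Big/\sum_{u\in\K}\sigma_u\Z^V,\qquad T(\K)=\Ext^1_\Z(M(\K),\Z),\\
D(\K)=\Hom(M(\K),\Z)=\{f\in\Z^V\mid \sigma_uf=0\text{ for all }u\in\K\}.
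\end{gather*}
As an abelian group, $T(\K)$ is the direct sum of the groups $\Z/s\Z$, where $s$ runs over the nonzero invariant factors of $N$. So our task is to compute $T(\K)$.

We identify functions on $V/v$ with $v$-invariant functions on $V$. For an arc $\K$ with $n\geq2$ and $v\in\K$, the definitions give
\begin{equation}\label{delcon}
D(\K\setminus v)^v=D(\K/v),\qquad \{f\in D(\K\setminus v)\mid\sigma_vf=0\}=D(\K).
\end{equation}
We use the basic properties of Tate cohomology \cite[Chapter VI]{Br}. Recall that $\HH^0(u,X)=X^u/\sigma_uX$ for a $\Z u$-module $X$. The first lemma holds for all $q$.

\begin{lemma}\label{step}
Let $\K$ be an arc with $n\ge2$, and let $u\in\K$. There is an exact sequence of $\Z V$-modules
\[
0\to\HH^0(u,D(\K\setminus u))\to T(\K)\to T(\K\setminus u).
\]
If $T(\K/u)=0$, then the last map is surjective.
\end{lemma}
\begin{proof}
A line of $V/u$ with direction in $\K/u$ pulls back to a disjoint union of lines with direction in $\K\setminus u$. So pullback induces a map $\iota:M(\K/u)\to M(\K\setminus u)$, and its cokernel is $M(\K)$. Summation over the cosets of $u$ induces a map in the other direction, whose composite with $\iota$ is multiplication by $q$. Hence $\ker\iota$ is finite. Therefore the image $M'$ of $\iota$ satisfies $\Hom(M',\Z)=D(\K/u)$. Applying $\Hom(-,\Z)$ to $0\to M'\to M(\K\setminus u)\to M(\K)\to0$ gives the exact sequence
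\[
D(\K\setminus u)\xrightarrow{\ \sigma_u\ }D(\K/u)\to T(\K)\to T(\K\setminus u)\to\Ext^1_\Z(M',\Z).
\]
By \eqref{delcon}, the cokernel of the first map is $\HH^0(u,D(\K\setminus u))$. If $T(\K/u)=0$, then $M(\K/u)$ is torsion-free. In that case $\iota$ is injective and the last term vanishes.
\end{proof}

Now assume $q=p$. Each point $u$ is then a cyclic group. Choose a generator $g_u$, viewed in $\Z V$, and put $\delta_u=g_u-1$. Then
\[
\HH^i(u,X)=\begin{cases}\ker\delta_u/\sigma_uX,&i\text{ even},\\ \ker\sigma_u/\delta_uX,&i\text{ odd}.\end{cases}
\]
Put $\beta(n,0)=0$ and $\beta(n,k)=\binom{k-1}{n-1}$ for $k\ge1$. For $n\ge2$ and $k\ge1$ we have $\beta(n,k)=\beta(n,k-1)+\beta(n-1,k-1)$.

\begin{lemma}\label{parity}
Let $q=p$. Suppose that $\K$ has $k$ points, and that $\K$ together with one further point $u$ is an arc. Then
\[
\HH^{n-1}(u,D(\K))=0\qquad\text{and}\qquad|\HH^{n}(u,D(\K))|=p^{\beta(n,k)}.
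\]
\end{lemma}
\begin{proof}
We use induction on $k$, for all $n$ at once. If $k=0$, then $D(\K)=\Z^V$ is a free $\Z u$-module and both groups vanish. If $n=1$ and $k\ge1$, then $D(\K)$ is the augmentation ideal of $\Z u$, for which $\HH^0=0$ and $\HH^1\cong\Z/p\Z$.

Let $n\ge2$ and $k\geq 1$. Choose $v\in\K$ and put
\[
X=D(\K\setminus v),\qquad Y=D(\K/v),\qquad W=D(\K).
\]
We apply the induction hypothesis three times. Applied to $\K\setminus v$ and $u$, and then to $\K/v$ and the image of $u$, it gives
\[
\HH^{n-1}(u,X)=0,\qquad \HH^{n}(u,Y)=\HH^{n-2}(u,Y)=0 .
\]
It also shows that $\HH^n(u,X)$ has order $p^{\beta(n,k-1)}$ and that $\HH^{n\pm1}(u,Y)$ has order $p^{\beta(n-1,k-1)}$. Applied to $\K\setminus v$ and the point $v$, it gives
\begin{equation}\label{vvanish}
\HH^{n-1}(v,X)=0 .
\end{equation}
In the rest of the proof all cohomology is that of $u$.

Suppose that $n$ is odd. By \eqref{delcon} and \eqref{vvanish}, the sequence
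\[
0\to W\to X\xrightarrow{\ \sigma_v\ }Y\to0
\]
is exact. In its long exact sequence, $\HH^{n-1}(W)$ lies between $\HH^{n-2}(Y)=0$ and $\HH^{n-1}(X)=0$, so it vanishes. The next terms are
\[
0\to\HH^{n-1}(Y)\to\HH^n(W)\to\HH^n(X)\to0 .
\]

Suppose that $n$ is even. Now \eqref{delcon} and \eqref{vvanish} give the exact sequence
\[
0\to Y\to X\xrightarrow{\ \delta_v\ }W\to0 .
\]
This time $\HH^{n-1}(W)$ lies between $\HH^{n-1}(X)=0$ and $\HH^n(Y)=0$, and again it vanishes. The next terms are
\[
0\to\HH^n(X)\to\HH^n(W)\to\HH^{n+1}(Y)\to0 .
\]
In both cases the recurrence for $\beta$ gives the order of $\HH^n(W)$.
\end{proof}

We can now prove Theorem~\ref{main}. First let $n$ be odd. If $n=1$, then $M(\K)$ is $\Z^V$ or its quotient by the constants, so $T(\K)=0$. If $n\geq3$, Lemmas~\ref{step} and \ref{parity} embed $T(\K)$ in $T(\K\setminus u)$. Since $T(\emptyset)=0$, we get $T(\K)=0$.

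Now let $n$ be even. By the odd case $T(\K/u)=0$, so for every $u\in\K$ we have an exact sequence
\begin{equation}\label{ses}
0\to\HH^0(u,D(\K\setminus u))\to T(\K)\to T(\K\setminus u)\to0 .
\end{equation}
By Lemma~\ref{parity}, the order of $T(\K)$ is $p$ to the power
\[
\sum_{j=0}^{k-1}\beta(n,j)=\binom{k-1}{n}.
\]
It remains to show that $pT(\K)=0$, and we may assume $k\ge n$.

Let $J$ be the augmentation ideal of $\Z V$. We claim that $J^{k-n}T(\K)=0$. For $k=n$ this holds because $T(\K)=0$. For $k>n$, induction shows that $J^{k-n-1}T(\K)$ lies in the first term of \eqref{ses}, for every $u\in\K$. It is therefore fixed by every $u\in\K$. These subgroups generate $V$, and the claim follows.

Projecting $\K$ from $n-2$ of its points gives $k-n+2$ distinct points of $\PG(1,p)$, so $k-n\le p-1$. Hence $\delta_u^{p-1}$ annihilates $T(\K)$. So does $\sigma_u$ for $u\in\K$, because it annihilates $M(\K)$. Finally,
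\[
\sigma_u=\sum_{i=0}^{p-1}\binom p{i+1}\delta_u^i=p(1+\delta_u\gamma)+\delta_u^{p-1}
\]
for some $\gamma\in\Z V$, and $1+\delta_u\gamma$ acts invertibly on $T(\K)$ because $\delta_u$ acts nilpotently. Thus $pT(\K)=0$. The invariant factors are therefore as stated, and \eqref{ssx} with $F=\Q$ gives their number. \qed

\begin{remark}\label{frames}
Let $q$ be arbitrary and let $\K$ be an arc of $n+1$ points. Then $\K\setminus u$ is a basis, so $M(\K\setminus u)$ is a tensor product of free abelian groups and $T(\K\setminus u)=0$. As a $\Z u$-module, $D(\K\setminus u)$ is the $n$-th tensor power of the augmentation ideal. Lemma~\ref{step} and dimension shifting give
\[
T(\K)\cong\HH^{-n}(u,\Z)=H_{n-1}((\Z/p\Z)^e,\Z).
\]
If $e\ge2$, this is nonzero for every $n\geq 2$. So the odd case of Theorem~\ref{main} fails for every non-prime $q$. The cohomological nature of this case, in which the subgroups satisfy a single relation, is already found in \cite{Au}.
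\end{remark}

\section{The geometries $T_2^*(\K)$}\label{planes}

\subsection{Prime order}
Here $q=p$ and $n=3$. We begin with an elementary fact.

\begin{lemma}\label{binary}
Let $1\le d\le p-1$. A form of degree $d+p-1$ in $\Fp[x,y]$ lies in the ideal $(x^p,y^p)$ if and only if it agrees on $\mathbb F_p^2$ with a form of degree $d$.
\end{lemma}
\begin{proof}
A monomial of degree $d+p-1$ in the ideal agrees, as a function, with a monomial of degree $d$. The other monomials of degree $d+p-1$, together with those of degree $d$, have all exponents less than $p$. So they are linearly independent as functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Over $\Fp$, the matrix $N^T$ represents the natural map of group algebras
\[
\pi:\Fp V\to\bigoplus_{u\in\K}\Fp[V/u].
\]
Filter each group algebra by the powers of its augmentation ideal. For an $\Fp$-space $U$, the associated graded algebra of $\Fp U$ is $\Sym(U)$ modulo the $p$-th powers of the linear forms. A scalar $t\in\mathbb F_p^\times$ acts on its part of degree $m$ as $t^m$. We regard $\Sym(V)$ and $\Sym(V/u)$ as the polynomials on $V^*$ and on $u^\perp$. Then $\gr\pi$ is induced by restriction.

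We show that $\pi$ and $\gr\pi$ have the same rank. The leading term of an element of $\ker\pi$ lies in $\ker(\gr\pi)$. So it is enough to lift each homogeneous $\bar a\in\ker(\gr\pi)$, of degree $m$ say, to an element of $\ker\pi$.

If $m\le p-1$, then $\bar a$ is a form divisible by the linear form defining $u^\perp$, for each $u\in\K$. It is then divisible by the product of these linear forms, and so it lifts to a multiple of $\prod_{u\in\K}\delta_u$. This multiple lies in $\ker\pi$.

If $m\ge p$, choose a lift $a$ that is an eigenvector for $\mathbb F_p^\times$. This is possible because $p-1$ is prime to $p$. Suppose that the image of $a$ in some $\Fp[V/u]$ is nonzero. Its leading term has degree greater than $m$ and congruent to $m$ modulo $p-1$, hence at least $2p-1$. But $\gr\Fp[V/u]$ vanishes above degree $2p-2$. So $a\in\ker\pi$.

Now we compute the rank of $\gr\pi$ in each degree. It is $1$ in degree $0$, and it is $0$ above degree $2p-2$. Let $1\le d\le p-1$. Forms of degree $d$ are determined by their values, so the rank in degree $d$ is $\dim R_d$. By Lemma~\ref{binary}, a form of degree $d+p-1$ is killed by $\gr\pi$ exactly when its restriction to $Z$ lies in $\tR_d$. So the rank in that degree is $\dim(R_{d+p-1}+\tR_d)-\dim\tR_d$. Summing these ranks proves the theorem.
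\end{proof}

Both $R_{d+p-1}$ and $\tR_d$ consist of functions $f$ on $Z$ with $f(t\theta)=t^df(\theta)$ for all $t\in\Fp$. The space of all such functions has dimension $h_\K$. So Theorem~\ref{plane} can be written in terms of nonnegative integers as
\begin{equation}\label{ab}
\begin{gathered}
\Delta(\K)=\sum_{d=1}^{p-1}(a_d+b_d),\\
a_d=\dim\tR_d/R_d,\qquad b_d=h_\K-\dim(R_{d+p-1}+\tR_d).
\end{gathered}
\end{equation}

\subsection{Arbitrary order}
We now prove Theorem~\ref{criterion}. Let $\Lambda$ be the unramified extension of $\Z_p$ with residue field $\Fq$, and let $\tau:\Fq\to\Lambda$ be the Teichm\"uller map. The matrix $N$ represents the sum of the pullback maps
\[
\eta:\bigoplus_{u\in\K}\Lambda^{V/u}\to\Lambda^V .
\]
Thus $\Delta(\K)>0$ if and only if the cokernel of $\eta$ has nonzero torsion.

\begin{proof}[Proof of Theorem~\ref{criterion}(1)]
Three collinear points of $\K$ span a two-dimensional subspace $U$ of $V$. Choose linear functions $x,y$ on $V$ such that these points are the kernels in $U$ of $x$, $y$ and $x+y$. Define $c\in\Lambda^V$ to be zero outside $U$, and on $U$ to be the usual carry function
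\[
c=\frac{\tau(x)+\tau(y)-\tau(x+y)}{p}.
\]
Then $pc$ is in the image of $\eta$. Since $\tau(x+y)\equiv(\tau(x)^{q/p}+\tau(y)^{q/p})^p\pmod{p^2}$, the reduction of $c$ on $U$ is
\[
\bar c=-\sum_{i=1}^{p-1}\frac1p\binom pi x^{iq/p}y^{(p-i)q/p}.
\]
The polynomial $\phi=x^{q-1-q/p}y^{q/p-1}$ has degree $q-2$, so it sums to zero on every affine line. Consider $\sum_V\bar c\,\phi$. In the $i$-th term the exponent of $x$ is $q-1+(i-1)q/p$, which is divisible by $q-1$ only for $i=1$. So only that term contributes, and the sum is $-\sum_U(xy)^{q-1}=-1$. Hence $c$ is not in the image of $\eta$.
\end{proof}

For part (2), let $\K$ be an arc in $\PG(2,q)$, so that $h_\K=k(q+1)-\binom k2$. A function on a vector space is uniquely the sum of a constant and of functions $f_1,\dots,f_{q-1}$ with $f_d(tv)=\tau(t)^df_d(v)$ for all $t\in\Fq$. The map $\eta$ respects this decomposition. Let $\eta_d$ be its $d$-th component, and let $r_d$ be the rank of $\eta_d$ modulo $p$.

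Over an algebraically closed field of characteristic zero, the image of $\eta$ is spanned by the additive characters that are trivial on some $u\in\K$. The nontrivial ones form $h_\K$ regular orbits under $\mathbb F_q^\times$. So each $\eta_d$ has rank $h_\K$ in characteristic zero, and
\begin{equation}\label{rd}
\Delta(\K)=\sum_{d=1}^{q-1}(h_\K-r_d),\qquad r_d\le h_\K .
\end{equation}

\begin{lemma}\label{count}
Let $\K$ be an arc in $\PG(2,q)$. Write $d=\sum_{j=0}^{e-1}d_jp^j$ in base $p$, where $1\le d\le q-1$. Then
\[
h_\K-r_d\ \ge\ k\prod_j(d_j+1)-\prod_j\binom{d_j+2}{2}-\binom k2 .
\]
\end{lemma}
\begin{proof}
For an $\Fq$-space $U$, let $Y(U)$ be the span of the functions $\prod_jf_j^{p^j}$, where $f_j$ is a form of degree $d_j$ on $U$. Taking the $f_j$ to be monomials gives distinct monomials with all exponents less than $q$. Hence
\[
\dim Y(V/u)=\prod_j(d_j+1),\qquad\dim Y(V)=\prod_j\binom{d_j+2}{2}.
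\]
Modulo $p$, the map $\eta_d$ sends $\bigoplus_uY(V/u)$ into $Y(V)$. Its kernel has dimension $k(q+1)-r_d=\binom k2+h_\K-r_d$, and the inequality follows.
\end{proof}

\begin{lemma}\label{six}
If $\K$ is a hyperoval of $\PG(2,4)$, then $\Delta(\K)=0$.
\end{lemma}
\begin{proof}
Here $h_\K=15$, and we must show that $r_1=r_2=r_3=15$. We work over $\mathbb F_4$.

The quartic monomials in the coordinates $x,y,z$ are $15$ linearly independent functions in the component $d=1$. Take three points of $\K$ as the coordinate points. Then the image of $\eta_1$ contains all quartic monomials that omit a variable. Scale the coordinates so that a fourth point $u$ is $(1:1:1)$. Modulo the monomials already obtained,
\[
(x+y)^3(x+z)\equiv xyz(x+y),\qquad (x+y)(x+z)^3\equiv xyz(x+z).
\]
So the image contains $xyz\,u^\perp$. The same holds for a fifth point, and therefore the image contains all quartics. Thus $r_1=15$. Squaring the values of functions shows that $r_2=r_1$.

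The component $d=3$ consists of the functions on the points of $H$. The image of $\eta_3$ is spanned by the characteristic functions of the sets $\ell\setminus\{u\}$, where $u\in\K$ and $\ell$ is a line through $u$. Every such line is a secant. Taking differences, we obtain the $5$-dimensional space of functions supported on $\K$ with sum zero. So it suffices to show that the $15$ secants, restricted to the $15$ points outside $\K$, have at most $5$ independent relations.

Label the points of $\K$ by $1,\dots,6$. Each outside point lies on three secants, and this gives a bijection between the outside points and the partitions of $\K$ into pairs. A relation is thus a function $w$ on pairs that sums to zero over each partition. Comparing partitions with a common pair gives $w(1i)+w(jl)=w(1l)+w(ij)$ for distinct $i,j,l>1$. Hence $w(ij)+w(1i)+w(1j)$ is a constant $c$. The partition $12|34|56$ now gives $\sum_{i>1}w(1i)=0$. So $w$ is determined by $c$ and four of the values $w(1i)$.
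\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}(2)]
By part (1) we may assume that $\K$ is an arc. If $k\le3$, then $M(\K)$ is a tensor product of free abelian groups, so $\Delta(\K)=0$. The other two cases listed follow from Theorem~\ref{main} and Lemma~\ref{six}.

Conversely, let $e\ge2$ and $k\geq4$. Take $a\in\{2,\dots,p\}$ and $b\in\{2,p,p^2,\dots,p^{e-1}\}$. We can choose $d$ with $d_{e-1}+1=a$ and $\prod_{j<e-1}(d_j+1)=b$. The identity
\[
\binom{ab+1}{2}=\binom{a+1}2\binom{b+1}2+\binom a2\binom b2
\]
holds for all positive integers $a$ and $b$. Used repeatedly, it shows that $\prod_{j<e-1}\binom{d_j+2}2\le\binom{b+1}2$. So Lemma~\ref{count} gives
\begin{align*}
h_\K-r_d&\ge kab-\binom{a+1}2\binom{b+1}2-\binom k2\\
&=\binom a2\binom b2-\frac{(k-ab)(k-ab-1)}2 .
\end{align*}
This is positive whenever $(a-1)b+2\le k\le(a+1)b-1$. As $a$ varies, these intervals cover $b+2\le k\le(p+1)b-1$. As $b$ also varies, they cover $4\le k\le q+q/p-1$. An arc in $\PG(2,q)$ has at most $q+2$ points, and $q/p\geq3$ unless $q=4$. By \eqref{rd}, $\Delta(\K)>0$ except when $q=4$ and $k=6$.
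\end{proof}

\section{Applications}\label{app}

\subsection{Wenger graphs}
The Wenger graph $W_{n-1}(q)$ is the incidence graph of $T_{n-1}^*(\K)$ for
\[
\K=\{(1:t:\cdots:t^{n-1})\mid t\in\Fq\}.
\]
This set is an arc of $q$ points, and $N$ is square. The problem of finding the parameters of the associated codes was posed in \cite{CLL}. In characteristic other than $p$, it is shown in \cite{SSX} that $\rank_FN$ is the number of polynomials of degree less than $n$ with a root in $\Fq$. For prime $q$ we can supply the missing characteristic.

\begin{corollary}\label{wenger}
Let $N$ be the incidence matrix of $W_{n-1}(p)$, with $p$ prime.
\begin{enumerate}
\item If $n$ is odd, then $\rank_pN$ is the number of polynomials in $\Fp[X]$ of degree less than $n$ that have a root in $\Fp$.
\item If $n$ is even, then $\rank_pN$ is the number of monic polynomials in $\Fp[X]$ of degree exactly $n$ that have a root in $\Fp$.
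\end{enumerate}
The codes over $\Fp$ with parity-check matrices $N$ and $N^T$ both have dimension
\[
\sum_{i=0}^{n-1}(-1)^i\binom pi p^{n-i}+\begin{cases}-\binom{p-1}{n-1},&n\text{ odd},\\[2pt] \binom pn,&n\text{ even}.\end{cases}
\]
\end{corollary}
\begin{proof}
For any arc of $k$ points, inclusion and exclusion give
\[
1+(p-1)h_\K=|Z|=\sum_{i=1}^{n-1}(-1)^{i-1}\binom kip^{n-i}+(-1)^{n-1}\binom{k-1}{n-1}.
\]
For the Wenger arc, $Z$ is the set of polynomials in (1). This proves (1), by Theorem~\ref{main}. For even $n$ we subtract $\binom{k-1}n$ and obtain $\sum_{i=1}^{n}(-1)^{i-1}\binom kip^{n-i}$. When $k=p$, this is the inclusion-exclusion count of the polynomials in (2). The codes have dimension $p^n-\rank_pN$.
\end{proof}

\subsection{Sets with collinear points}
Let $\K\subseteq\PG(2,p)$. Put $m_\ell=|\ell\cap\K|$ for each line $\ell$ of $H$, and call $\ell$ \emph{long} if $m_\ell\ge3$. Regard the long lines as points of the dual plane. Let $\Sigma$ be the fat point scheme with multiplicity $m_\ell-2$ at each of them, so that $\deg\Sigma=\sum_\ell\binom{m_\ell-1}2$, summed over the long lines. Let $\rho(i)$ be the number of independent conditions that $\Sigma$ imposes on forms of degree $i$, with $\rho(i)=0$ for $i<0$.

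\begin{corollary}\label{fat}
Suppose that $k\le p+2$ and that no point of $\K$ lies on two long lines. Then
\[
\Delta(\K)=\sum_{\ell}\binom{m_\ell}3+\sum_{d=1}^{p-1}\bigl(\deg\Sigma-\rho(k-3-d)\bigr).
\]
\end{corollary}
\begin{proof}
We evaluate \eqref{ab}. Let $\Gamma$ be the reduced curve of degree $k$ in the dual plane formed by the lines $u^\perp$, $u\in\K$. Let $\OO'\supseteq\OO_\Gamma$ be the sheaf of tuples of regular functions on these lines that agree at the intersection points, and put $\mathcal Q=\OO'/\OO_\Gamma$.

At a point $\ell$ of multiplicity $m=m_\ell$, use affine coordinates centred at $\ell$. They define a grading. In degree $i\ge1$, the dimensions of $\OO'$ and $\OO_\Gamma$ are $m$ and $\min(i+1,m)$. So $\mathcal Q_\ell$ is concentrated in the degrees $1\le i\le m-2$, where it has dimension $m-1-i$. In particular $\mathcal Q$ has length $\deg\Sigma$.

The annihilator of $\mathcal Q_\ell$ is the $(m-2)$-th power of the maximal ideal. It clearly contains that power. Conversely, let $G$ be a nonzero form of degree $j\le m-3$ in the affine coordinates, and choose a line through $\ell$ on which $G\neq0$. Multiply $G$ by the tuple that is a linear parameter on this line and zero on the others. The product is not in $\OO_\Gamma$, because a binary form of degree $j+1$ that vanishes on $m-1$ lines is zero. Thus the conductor $\mathcal Hom(\OO',\OO_\Gamma)$ is the ideal of $\Sigma$ in $\OO_\Gamma$.

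\emph{The numbers $a_d$.} For $1\le d\le p-1$ we have $R_d=H^0(\OO_\Gamma(d))$ and $\tR_d=H^0(\OO'(d))$. Hence there is an exact sequence
\[
0\to\tR_d/R_d\to H^0(\mathcal Q)\to H^1(\OO_\Gamma(d))\to H^1(\OO'(d))\to0 .
\]
The dualizing sheaf of $\Gamma$ is $\OO_\Gamma(k-3)$. By Serre duality \cite[III.7]{Hs}, the last two terms are dual to the space of forms of degree $k-3-d$ and to its subspace of forms vanishing on $\Sigma$. This is the classical computation with adjoint curves, and it gives
\[
a_d=\deg\Sigma-\rho(k-3-d).
\]

\emph{The numbers $b_d$.} Put $d'=d+p-1$. Since $d'\ge p\ge k-2$, we have $H^1(\OO_\Gamma(d'))=0$, so $H^0(\OO'(d'))/H^0(\OO_\Gamma(d'))=H^0(\mathcal Q)$. A binary form of degree $d'\geq p$ can take arbitrary values at the $p+1$ rational points of a line. So evaluation maps $H^0(\OO'(d'))$ onto the $h_\K$-dimensional space described before \eqref{ab}. Let $\mathcal E$ be the preimage of $\tR_d$. Then $b_d$ is the codimension of the image of $\mathcal E$ in $H^0(\mathcal Q)$.

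Consider a line $u^\perp$ through a long $\ell$. Take coordinates $(t:z)$ on it such that $t$ vanishes at $\ell$ and $z\ne0$ is the chosen affine chart. By Lemma~\ref{binary}, the component on $u^\perp$ of an element of $\mathcal E$ lies in $(t^p,z^p)$. So at $z=1$ it has no term $t^i$ with $d\le i\le p-1$. As $m_\ell-2\le p-1$, the image of $\mathcal E$ in $\mathcal Q_\ell$ lies in the degrees less than $d$.

Conversely, for $1\le i\le d-1$ the form
\[
t^{i-1}z^{d-1-i}(tz^p-t^pz)
\]
vanishes at every rational point of $u^\perp$. Extended by zero to the other lines, it is an element of $\mathcal E$. Its image in $\mathcal Q_\ell$ is the class of $t^i$ on $u^\perp$. Its other components in $\mathcal Q$ are zero, because $u$ lies on no other long line. So the image of $\mathcal E$ is the whole part of $H^0(\mathcal Q)$ in degrees less than $d$, and
\[
b_d=\sum_\ell\ \sum_{i=d}^{m_\ell-2}(m_\ell-1-i).
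\]
Summing over $d$ gives $\sum_\ell\binom{m_\ell}3$.
\end{proof}

\begin{example}\label{nine}
Let $p\ge37$ and take three lines of $\PG(2,p)$. Choose three points on each of them, one at a time. At each step avoid the earlier points, the other two given lines, and every other line through two earlier points. At most $2+2+\binom82=32$ points are excluded, so this is always possible. We obtain a set $\K$ of nine points with three disjoint collinear triples and no others.

Here $\Sigma$ consists of three simple points. We have $\rho(0)=1$ and $\rho(i)=3$ for $i\geq2$. Also $\rho(1)=2$ if the three lines are concurrent, and $\rho(1)=3$ otherwise. Corollary~\ref{fat} gives
\[
\Delta(\K)=\begin{cases}3p-15,&\text{if the three lines are concurrent,}\\3p-16,&\text{otherwise.}\end{cases}
\]
The two kinds of set have the same matroid. So, under the obvious labelling, each subset of $\K$ is cut out by the same number of lines in both. Their $p$-ranks nevertheless differ, as claimed in Remark~\ref{limits}.
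\end{example}

\begin{remark}
The same construction realizes any fat point scheme $\Sigma$ with rational support, provided that $p$ is large compared with $\deg\Sigma$. So a general formula for $\rank_pN$ must evaluate the sums in Corollary~\ref{fat} for the Hilbert functions of arbitrary fat points in the plane.
\end{remark}

\subsection{Hyperovals}
Let $q=2^e$ and let $\K$ be a hyperoval, so that $T_2^*(\K)$ is a generalized quadrangle. Its rank in characteristic other than $2$ is $1+(q-1)\binom{q+2}2$, and the problem of its $2$-rank is raised at the end of \cite{SSX}. By Theorem~\ref{criterion}, the two ranks agree exactly when $q=2$ or $q=4$. For every hyperoval, Lemma~\ref{count} with $d=q-1$ gives
\[
\Delta(\K)\ge\frac{(q+2)(q-1)}2-3^e .
\]
For $q=4$, an arc of five points has $\Delta>0$, and adding the sixth point of its hyperoval brings $\Delta$ back to zero. So $\Delta$ is not monotone in $\K$, even among arcs. The exact $2$-rank for general hyperovals remains open.

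\end{document}
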